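\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\title{Automorphic loops that are abelian modulo the middle nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\mnuc#1{N_\mu(#1)}
\def\mlt#1{\mathrm{Mlt}(#1)}
\def\inn#1{\mathrm{Inn}(#1)}
\def\aut#1{\mathrm{Aut}(#1)}
\def\eps{\varepsilon}
\def\F{\mathbb F}
\def\Z{\mathbb Z}

\begin{document}

\begin{abstract}
We characterize all automorphic loops whose factor by the middle nucleus is an
abelian group, without assuming commutativity, finiteness or splitting. When
the index is finite and either the middle nucleus is abelian or the factor is
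cyclic, we also solve the isomorphism problem. As an application we classify
automorphic loops of orders $p^3$ and $pq$. For an odd prime $p$ there are
$(3p+11)/2$ nonassociative automorphic loops of order $p^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a loop with translations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$.
These generate the \emph{multiplication group} $\mlt{Q}$. The stabilizer of $1$
is the \emph{inner mapping group} $\inn{Q}$, with generators
\[
    L_{x,y}=L_{xy}^{-1}L_xL_y,\quad R_{x,y}=R_{xy}^{-1}R_yR_x,\quad T_x=L_x^{-1}R_x.
\]
We call $Q$ \emph{automorphic}, or an \emph{A-loop}, when $\inn{Q}\le\aut{Q}$.
A-loops form a variety of power-associative loops. In an A-loop the
\emph{middle nucleus}
\[
    \mnuc{Q}=\{a\in Q;\;(xa)y=x(ay)\text{ for all }x,\,y\in Q\}
\]
is a normal subgroup \cite{BP}.

Jedli\v{c}ka, Kinyon and Vojt\v{e}chovsk\'y \cite[\S2]{JKV} determined the
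commutative A-loops with $[Q:\mnuc{Q}]=2$ and the isomorphisms among them. The
later results closest to ours are the following.
\begin{enumerate}
\item[$\bullet$] Hora and Jedli\v{c}ka \cite{HJ} treated commutative
    \emph{split} extensions of a subgroup $K\le\mnuc{Q}$ by an abelian group
    $H$, reducing them to functional equations for a mapping $H^2\to\aut{K}$.
    Jedli\v{c}ka \cite{Je} simplified the equations for odd $|K|$ and studied
    extensions of orders $3$ and $5$.
\item[$\bullet$] Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y \cite{KKPV}
    found the form of the product in a split middle nuclear extension, and
    classified A-loops of order $2p$. Further split families appear in
    \cite{Ab,AV,GRV,Na}.
\item[$\bullet$] Commutative A-loops of order $p^3$ were classified in
    \cite{BGV}. A family of centerless A-loops of order $p^3$ was constructed in
    \cite{JKV2} and sorted up to isomorphism in \cite{GRV}, where the full
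    classification for this order is recorded as open.
\item[$\bullet$] For commutative A-loops of order $pq$, see \cite{Dr,JS,Vo}.
\end{enumerate}

In \S\ref{Sc:Main} we replace the factor of order $2$ by an arbitrary abelian
group, and we drop commutativity. Theorem \ref{Th:Main} describes the resulting
loops by data attached to pairs and triples of generators of the factor, as
Schreier's theory does for groups \cite[Chapter III]{Za}. It covers all A-loops
with middle nucleus of index $p$ or $p^2$, $p$ a prime, since A-loops of these
orders are abelian groups \cite{Cs,KKPV}. It also covers all commutative A-loops
in which $Q/\mnuc{Q}$ is a group.

\S\ref{Sc:Finite} deals with finite index and with isomorphisms. The result
takes a particularly simple form for cyclic factors (Theorem \ref{Th:Cyclic}).

In \S\ref{Sc:Small} we classify all A-loops of orders $p^3$ and $pq$. Along the
way we prove that a nonassociative A-loop of order $p^3$ has middle nucleus of
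index $p$. For commutative loops of order $8$ this was obtained in \cite{JKV} by
computer.

\section{A-loops with abelian factor by the middle nucleus}\label{Sc:Main}

Fix a set $I$ with $0\notin I$, and let $H$ be the free abelian group with basis
$\eps_i$, $i\in I$. In this section $i$, $j$, $k$ range over $I$, while
$\alpha$, $\beta$ range over $I\cup\{0\}$. The center $Z$ of a group $N$ is
usually written additively. If $\psi$ is an endomorphism of $N$ and $\xi:N\to Z$
is a homomorphism, $\psi\pm\xi$ is the endomorphism $a\mapsto\psi(a)\xi(a)^{\pm1}$.

\subsection{Based loops}

A \emph{based loop} is an A-loop $Q$ with a normal subloop $N\le\mnuc{Q}$ and
elements $x_i$ such that $Q/N$ is a free abelian group with basis $x_iN$. We
identify $Q/N$ with $H$. When $x\in Q$ is used as a subscript in place of an
element of $H$, it stands for $xN$.

The product formula below extends the one for split extensions in
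\cite[\S8]{KKPV}.

\begin{lemma}\label{Lm:Coordinates}
Let $Q$ be a based loop. Then $Q/Z$ is a group. There are unique
$\lambda_g\in\aut{N}$, $g\in H$, such that $\lambda_{\eps_i}=1$ and
$L_{x,y}|_N=\lambda_{xy}^{-1}\lambda_x\lambda_y$. They lie in the center of
$\inn{Q}|_N$. With $\rho_x=\lambda_xT_x|_N$ and $x*a=x\lambda_x^{-1}(a)$, we have
\begin{equation}\label{Eq:Product}
    (x*a)(y*b)=(xy)*(\rho_y(a)\lambda_x(b))\qquad(x,\,y\in Q,\ a,\,b\in N).
\end{equation}
\end{lemma}
\begin{proof}
Let $a$, $b\in N$ and write $yb=b'y$ with $b'\in N$. Then
\begin{equation}\label{Eq:Sides}
    a(yb)=(ab')y=y(T_y(a)b)=(ay)b,\qquad\text{so}\qquad T_{yb}(a)=b^{-1}T_y(a)b.
\end{equation}
Put $\varphi_{x,y}=L_{x,y}|_N$, so that $x(yb)=(xy)\varphi_{x,y}(b)$. We have
$x((ya)b)=(xy)\varphi_{x,y}(ab)=(x(ya))\varphi_{x,y}(b)$, so
$\varphi_{x,ya}=\varphi_{x,y}$. Also
$(xa)(yb)=x((ay)b)=((xa)y)\varphi_{x,ay}(b)$. Thus $\varphi_{x,y}$ depends only
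on $xN$ and $yN$. An inner mapping $\psi$ preserves every coset of $N$, and
$\psi L_{x,y}\psi^{-1}=L_{\psi(x),\psi(y)}$. Hence the mappings $\varphi_{x,y}$
generate a central subgroup $\Gamma$ of $\inn{Q}|_N$.

Write $L_{x,y}(z)=zb$. Then $T_{zb}=L_{x,y}T_zL_{x,y}^{-1}$ agrees with $T_z$ on
$N$, so $b\in Z$ by \eqref{Eq:Sides}. Being characteristic in $N$, the subgroup
$Z$ is normal in $Q$, and $Q/Z$ is a group.

Expanding both sides of $x(y(zb))=(xy)(L_{x,y}(z)\varphi_{x,y}(b))$ gives
$\varphi_{x,yz}\varphi_{y,z}=\varphi_{xy,z}\varphi_{x,y}$. Expanding both sides
of $z(xT_x(b))=(zb)x=x(T_x(z)T_x(b))$ gives $\varphi_{z,x}=\varphi_{x,z}$. So
$\varphi:H\times H\to\Gamma$ is a symmetric cocycle, and it is a coboundary
because $H$ is free abelian. This yields $\lambda_g\in\Gamma$, and we achieve
$\lambda_{\eps_i}=1$ upon multiplying by a homomorphism $H\to\Gamma$. Uniqueness
follows from $\lambda_{g+\eps_i}=\lambda_g\varphi_{g,\eps_i}^{-1}$. Finally,
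\eqref{Eq:Sides} gives $(xa)(yb)=(xy)\varphi_{x,y}(T_y(a)b)$, which is
\eqref{Eq:Product}.
\end{proof}

By \eqref{Eq:Product}, the generators of $\inn{Q}$ act on $N$ as
\begin{equation}\label{Eq:InnerOnN}
    L_{x,y}=\lambda_{xy}^{-1}\lambda_x\lambda_y,\quad
    R_{x,y}=\rho_{xy}^{-1}\rho_y\rho_x,\quad T_x=\lambda_x^{-1}\rho_x.
\end{equation}
By \eqref{Eq:Sides}, $\rho_x|_Z$ depends only on $xN$. Since $\lambda_g$ commutes
with the inner automorphisms of $N$, it is trivial on $N/Z$. We can therefore
define homomorphisms $\xi_{g,h}=\xi_{h,g}:N\to Z$ and elements $[x,z]\in N$,
$[x,y,z]\in Z$ by
\[
    \lambda_{g+h}=\lambda_g\lambda_h+\xi_{g,h},\quad xz=(zx)*[x,z],\quad
    x(yz)=((xy)z)*[x,y,z].
\]
The \emph{system} of $Q$ consists of
\[
    \tau_i=T_{x_i}|_N,\quad \xi^k_i=\xi_{\eps_k,\eps_i},\quad
    c^0_{ij}=[x_i,x_j],\quad c^k_{ij}=[x_i,x_k,x_j].
\]
Each $\lambda_g$ is a fixed word in the mappings $\varphi_{h,h'}$. Hence all
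these objects are preserved by homomorphisms of based loops, by which we mean
homomorphisms respecting $N$ and each $x_i$.

\begin{lemma}\label{Lm:Transfer}
Consider an equation formed from the $x_i$ and from variables in prescribed
cosets of $N$ by means of the loop operations and the mappings
$\lambda_g^{\pm1}$. If it holds whenever $Q$ is a group and whenever $N$ is
abelian, then it holds in every based loop.
\end{lemma}
\begin{proof}
Map a free group $F$ onto $Q/Z$, and let $P\le Q\times F$ be the fiber product
over $Q/Z$. With the preimage $M$ of $N$ and any lifts of the $x_i$, the loop $P$
is based and maps onto $Q$. The group $M$ is a central extension of $Z\times1$ by
a subgroup of $F$, which is free. So the extension splits and
$M'\cap(Z\times1)=1$. As $M'$ is characteristic in $M$, it is normal in $P$, and
$P$ embeds in $F\times P/M'$. The equation holds in both factors, hence in $P$
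and in $Q$.
\end{proof}

\subsection{Admissible systems}

We need a ring that expresses $\lambda_g$ and $\rho_g$ in terms of the system.
Let $A$ be the polynomial ring over $\Z$ in indeterminates $\xi^\alpha_i$, where
$\xi^k_i$ and $\xi^i_k$ denote the same indeterminate. Let $R_0$ be its factor by
the ideal generated by all \emph{minors}
$\xi^\alpha_i\xi^\beta_k-\xi^\alpha_k\xi^\beta_i$. Put $\tau_i=1+\xi^0_i$,
$\delta_i=\tau_i-\xi^i_i$ and $R_1=R_0[\delta_i^{-1};\;i\in I]$.

Let $\Omega$ be the $R_1$-module with generators $m_i$ and relations
$\xi^\alpha_jm_i=\xi^\alpha_im_j$. Since the minors vanish, $\Omega$ carries a
linear form $D$ and a symmetric bilinear form $\xi$ with $D(m_i)=\xi^0_i$ and
$\xi(m_k,m_i)=\xi^k_i$. The relations say that $D(m)m'$ and $\xi(m,m')m''$ are
symmetric in all their arguments. Make $R_1\oplus\Omega$ into an $R_1$-algebra by
\[
    mm'=\xi(m,m')+D(m)m'.
\]
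It is commutative, and it is associative because
\[
    (mm')m''=\xi(m,m')m''+D(m)\xi(m',m'')+D(m)D(m')m''
\]
is symmetric. As $(1+m_i)(\tau_i-m_i)=\delta_i$, the element $1+m_i$ is a unit.
For $g=\sum g_i\eps_i$ define $\omega_g\in\Omega$ and $\lambda_g$, $\rho_g$,
$\xi_{g,h}\in R_1$ by
\[
    \prod_i(1+m_i)^{g_i}=\lambda_g+\omega_g,\quad \rho_g=\lambda_g+D(\omega_g),
    \quad \xi_{g,h}=\xi(\omega_g,\omega_h).
\]
Multiplying two such products, we obtain
\begin{gather}
    \omega_{g+h}=\rho_h\omega_g+\lambda_g\omega_h,\label{Eq:Omega}\\
    \lambda_{g+h}=\lambda_g\lambda_h+\xi_{g,h},\quad
    \rho_{g+h}=\rho_g\rho_h+\xi_{g,h},\quad
    \xi_{g,h+h'}=\rho_{h'}\xi_{g,h}+\lambda_h\xi_{g,h'}.\label{Eq:Recursion}
\end{gather}
(Equations of this shape govern the entries of a two-dimensional representation;
compare the pseudo-representations of Wiles \cite{Wi}.) Let $R$ be the
localization of $R_1$ at all $\lambda_g$, $\rho_g$. From now on we extend the
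scalars of $\Omega$ to $R$.

A \emph{system} on a group $N$ consists of $\tau_i\in\aut{N}$, homomorphisms
$\xi^k_i=\xi^i_k:N\to Z$, and elements $c_{ij}=c^0_{ij}\in N$, $c^k_{ij}\in Z$.
Put $\xi^0_i(a)=a^{-1}\tau_i(a)$. The system is \emph{admissible} if, for all
$a\in N$ and $(\alpha,\beta)\ne(0,0)$,
\begin{gather}
    \begin{gathered}
    c_{ii}=c_{ij}c_{ji}=1,\qquad \tau_j\tau_i(a)=c_{ji}\,\tau_i\tau_j(a)\,c_{ij},\\
    \tau_k(c_{ij})=c_{ki}\,\tau_i(c_{kj})\,c_{ij}\,\tau_j(c_{ik})\,c_{jk},
    \end{gathered}\tag{$S_1$}\label{S1}\\
    \xi^\alpha_i\xi^\beta_j=\xi^\beta_j\xi^\alpha_i=\xi^\alpha_j\xi^\beta_i,
    \tag{$S_2$}\label{S2}\\
    c^k_{ii}=c^k_{ij}+c^k_{ji}=c^k_{ij}+c^i_{jk}+c^j_{ki}=0,\tag{$S_3$}\label{S3}\\
    \xi^\beta_kc^\alpha_{ij}=\xi^\alpha_ic^\beta_{kj}-\xi^\alpha_jc^\beta_{ki},
    \tag{$S_4$}\label{S4}\\
    \text{all $\delta_i$, $\lambda_g$, $\rho_g$ act bijectively on $Z$.}
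    \tag{$S_5$}\label{S5}
\end{gather}
Here \eqref{S1} and \eqref{S2} make $Z$ an $R_0$-module, and \eqref{S5} says that
it is an $R$-module. The conditions \eqref{S1} are Schreier's. For abelian $N$
they say exactly that $c^0_{ij}$ is alternating and that \eqref{S2}, \eqref{S4}
hold for $\alpha=\beta=0$, too.

\begin{proposition}\label{Pr:Necessary}
The system of a based loop is admissible, and
\begin{equation}\label{Eq:Rho}
    \rho_{xy}=\rho_y\rho_x+\xi_{x,y},\qquad
    \xi_{x,yz}=\rho_z\xi_{x,y}+\lambda_y\xi_{x,z}.
\end{equation}
The system determines the mappings $\lambda_g$, $\xi_{g,h}$. On $Z$, the mappings
$\lambda_g$, $\rho_g$, $\xi_{g,h}$ agree with the elements of $R$ of the same
name.
\end{proposition}
\begin{proof}
In a group we have $\lambda_g=1$, $\xi_{g,h}=0$, $c^k_{ij}=0$, and
\eqref{Eq:Rho}, \eqref{S1}--\eqref{S4} hold. (The last equation of \eqref{S1} is
the expansion of $x_k^{-1}[x_i,x_j]x_k=[x_ic_{ik},x_jc_{jk}]$.) By Lemma
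\ref{Lm:Transfer}, it suffices to prove these equations when $N$ is abelian.

In that case write $x+a$ for $x*a$. As $T_x|_N$ depends only on $xN$ and
$\psi T_x\psi^{-1}=T_{\psi(x)}$ for $\psi\in\inn{Q}$, all $\lambda_x$, $\rho_y$
commute. Write an inner mapping as $\psi(z)=z+f(z)$. Since $\psi$ is an
automorphism, \eqref{Eq:Product} gives
\begin{equation}\label{Eq:Derivation}
    f(yz)=\rho_zf(y)+\lambda_yf(z).
\end{equation}
For $T_x$ we have $f(z)=-\lambda_x^{-1}[x,z]$, and for $L_{x,y}$ we have
$f(z)=\lambda_{xy}^{-1}[x,y,z]$. Hence $[x,-]$ and $[x,y,-]$ satisfy
\eqref{Eq:Derivation}. Now, for $a$, $b$, $c\in N$,
\begin{equation}\label{Eq:Shift2}
    [x+a,z+c]=[x,z]+(\rho_z-\lambda_z)a-(\rho_x-\lambda_x)c.
\end{equation}
Applying \eqref{Eq:Derivation} to $[a,z]=(\rho_z-\lambda_z)a$ gives the first
half of \eqref{Eq:Rho}. With its help \eqref{Eq:Product} yields
\begin{equation}\label{Eq:Shift3}
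    [x+a,y+b,z+c]=[x,y,z]+\xi_{y,z}a-\xi_{y,x}c,
\end{equation}
and applying \eqref{Eq:Derivation} to $[a,x,z]=\xi_{x,z}a$ gives the second half.

Pass from $x(yz)$ to $(yz)x$ through $(xy)z$, $(yx)z$, $y(xz)$ and $y(zx)$ to get
\[
    [x,yz]=[x,y,z]+\rho_z[x,y]-[y,x,z]+\lambda_y[x,z]+[y,z,x].
\]
By \eqref{Eq:Derivation}, $[x,y,z]-[y,x,z]+[y,z,x]=0$. With $y=x$ this reads
$[x,z,x]=0$. Adding the equation to its copy with $x$, $y$ interchanged gives
$[y,z,x]=-[x,z,y]$. Then $[x,y,z]+[z,x,y]+[y,z,x]=0$, and \eqref{S3} follows. It
is clear that $c^0_{ij}$ is alternating.

Put $c^0(x,z)=[x,z]$ and $c^k(x,z)=[x,x_k,z]$. An inner mapping $\psi$ commutes
with all $\lambda_g$, so it preserves both brackets. By \eqref{Eq:Shift2} and
\eqref{Eq:Shift3}, this gives
$f(c^\alpha_{ij})=\xi^\alpha_jf(x_i)-\xi^\alpha_if(x_j)$. Taking $\psi=T_w$ or
$\psi=L_{w,x_\beta}$ and canceling a unit, we have, for all $w\in Q$ and all
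$\alpha$, $\beta$,
\[
    c^\beta(w,c^\alpha_{ij})=\xi^\alpha_jc^\beta(w,x_i)-\xi^\alpha_ic^\beta(w,x_j).
\]
For $w=a\in N$ this is $0=(\xi^\alpha_j\xi^\beta_i-\xi^\alpha_i\xi^\beta_j)a$.
For $w=x_k$ the left-hand side is $-\xi^\beta_kc^\alpha_{ij}$. We have proved
\eqref{S2} and \eqref{S4} for all $\alpha$, $\beta$, and so also \eqref{S1}.

Let $N$ be arbitrary again. We now know that \eqref{Eq:Recursion} holds for the
mappings of $Q$, with $\rho_g$ restricted to $Z$. For $\eps=\eps_i$ it gives
\[
    1=\lambda_{-\eps}+\xi_{\eps,-\eps},\quad
    1=\tau_i\rho_{-\eps}+\xi_{\eps,-\eps},\quad
    0=\tau_i\xi_{g,-\eps}+\lambda_{-\eps}\xi_{g,\eps}.
\]
The first and the third equation imply $\tau_i=\lambda_{-\eps}\delta_i$, so
$\delta_i=\tau_i-\xi^i_i$ is bijective. The three equations then determine
$\lambda_g$, $\rho_g|_Z$, $\xi_{g,h}$ for $g$, $h\in\{\pm\eps_i;\;i\in I\}$. By
induction on the lengths of $g$ and $h$, \eqref{Eq:Recursion} determines them in
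general. The elements of $R_1$, acting on $Z$, obey the same recursion with the
same initial values. This proves the last two claims and \eqref{S5}.
\end{proof}

In particular, by \eqref{Eq:InnerOnN}, every $R$-submodule of $Z$ is normal in $Q$.

\begin{proposition}\label{Pr:Unique}
If based loops $Q$, $Q^*$ have the same group $N$ and the same system, then some
isomorphism $Q\to Q^*$ is identical on $N$ and maps each $x_i$ to $x_i^*$.
\end{proposition}
\begin{proof}
We first note that an A-loop generated by a set $X$ of mutually commuting and
associating elements is an abelian group. Indeed, for $x$, $y\in X$ the
automorphism $L_{x,y}$ fixes $X$, so it is trivial. Then $R_{y,z}$ fixes $X$ for
$y\in X$ and any $z$, so it is trivial too. Hence $X$ lies in the middle nucleus.

The two loops share the mappings $\lambda_g$, $\xi_{g,h}$. Let $S$ consist of all
$(x,x^*)\in Q\times Q^*$ such that $x$, $x^*$ have the same image in $H$ and
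$\rho_x=\rho_{x^*}$. By \eqref{Eq:Rho}, any two of $\rho_x$, $\rho_y$,
$\rho_{xy}$ determine the third, so $S$ is a subloop. It contains the pairs
$(x_i,x_i^*)$ and the diagonal $\Delta$ of $N\times N$, and $\Delta\unlhd S$ by
\eqref{Eq:InnerOnN}. The pairs $(x_i,x_i^*)$ commute and associate modulo
$\Delta$, because the elements $c^\alpha_{ij}$ coincide. They therefore generate
an abelian group $S_0/\Delta$, which projects isomorphically onto $H$. Thus
$S_0\cap(N\times N)=\Delta$, and $S_0$ is the graph of the required isomorphism.
\end{proof}

\subsection{The construction}

For abelian $N$ we find the loop inside a split extension, following the idea of
the Magnus embedding \cite{Ma}. The key step is the next lemma.

\begin{lemma}\label{Lm:Embedding}
Given an admissible system on an abelian group $N$, there are an exact sequence of
$R$-modules $0\to N\to E\xrightarrow{\pi}\Omega\to0$ and elements $e_i\in E$ such
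that $\pi(e_i)=m_i$ and $c^\alpha_{ij}=\xi^\alpha_je_i-\xi^\alpha_ie_j$.
\end{lemma}
\begin{proof}
Let $J^{\alpha\beta}=\xi^\alpha_kc^\beta_{ij}+\xi^\alpha_ic^\beta_{jk}
+\xi^\alpha_jc^\beta_{ki}$. Then \eqref{S4} reads
$J^{\alpha\beta}=\xi^\alpha_kc^\beta_{ij}-\xi^\beta_kc^\alpha_{ij}$, whence
$J^{\beta\alpha}=-J^{\alpha\beta}$. Summing over the cyclic permutations of $i$,
$j$, $k$ gives $3J^{\alpha\beta}=J^{\alpha\beta}-J^{\beta\alpha}=2J^{\alpha\beta}$.
So $J^{\alpha\beta}=0$, that is,
\begin{equation}\label{Eq:Swap}
    \xi^\alpha_kc^\beta_{ij}=\xi^\beta_kc^\alpha_{ij}.
\end{equation}

Let $V$ be the free $A$-module with basis $e_i$. Let $U$ be the submodule of
$N\oplus V$ generated by the elements
$\xi^\alpha_je_i-\xi^\alpha_ie_j-c^\alpha_{ij}$ and
$(\xi^\alpha_i\xi^\beta_k-\xi^\alpha_k\xi^\beta_i)e_j$. Then $(N\oplus V)/U$ is an
$R_0$-module, and we let $E$ be its tensor product with $R$. Since localization is
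exact and $N$ is already an $R$-module, we only need to show that $N\cap U=0$. We
construct an additive mapping $\nu:N\oplus V\to N$ that is identical on $N$ and
vanishes on $U$.

Order $I$ linearly. For a monomial $w\in A$, let $l$ be the least element of $I$
occurring in $we_j$ as an upper or a lower index. If $l=j$, put $\nu(we_j)=0$.
Otherwise write $w=w'\xi^\alpha_l$ and put $\nu(we_j)=w'c^\alpha_{jl}$. By
\eqref{Eq:Swap}, the choice of the factor $\xi^\alpha_l$ does not matter.

Consider $v=w(\xi^\alpha_je_i-\xi^\alpha_ie_j)$. Its two terms have the same least
index $l$. We claim that $\nu(v)=wc^\alpha_{ij}$. This is immediate if
$l\in\{i,j\}$. If $l=\alpha$, then $\nu(v)=w(c^j_{il}-c^i_{jl})=wc^l_{ij}$ by
\eqref{S3}. If $w=w'\xi^\beta_l$, then
$\nu(v)=w'(\xi^\alpha_jc^\beta_{il}-\xi^\alpha_ic^\beta_{jl})=wc^\alpha_{ij}$ by
\eqref{S4}.

Next consider $v=w(\xi^\alpha_i\xi^\beta_k-\xi^\alpha_k\xi^\beta_i)e_j$, with
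least index $l$. We claim that $\nu(v)=0$. This is clear if $l=j$. It is also
clear if $l$ occurs in $w$, because the minors annihilate $N$. Up to symmetry, two
cases remain, and both follow from \eqref{Eq:Swap}. If $l=i$, then
$\nu(v)=w(\xi^\beta_kc^\alpha_{jl}-\xi^\alpha_kc^\beta_{jl})=0$. If $l=\alpha$,
then $\nu(v)=w(\xi^\beta_kc^i_{jl}-\xi^\beta_ic^k_{jl})
=w(\xi^i_k-\xi^k_i)c^\beta_{jl}=0$.
\end{proof}

\begin{proposition}\label{Pr:Exists}
Every admissible system $\Sigma$ is the system of a based loop $Q(\Sigma)$. If $N$
is abelian, we can take $Q(\Sigma)=\{(g,u)\in H\times E;\;\pi(u)=\omega_g\}$, with
$x_i=(\eps_i,e_i)$ and
\begin{equation}\label{Eq:Model}
    (g,u)(h,v)=(g+h,\ \rho_hu+\lambda_gv).
\end{equation}
\end{proposition}
\begin{proof}
Let $N$ be abelian. As $\lambda_g$, $\rho_g$ are units, \eqref{Eq:Model} defines a
loop on $H\times E$, and $Q(\Sigma)$ is a subloop by \eqref{Eq:Omega}. It projects
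onto $H$ with kernel $0\times N=N$. Write $(g,u)+a=(g,u+a)$, and regard $D$ and
$\xi$ as forms on $E$ via $\pi$. Let $x$, $y$, $z\in Q(\Sigma)$ have second
coordinates $u$, $v$, $w$. By \eqref{Eq:Recursion}, $xz=zx+[u,w]$ and
$x(yz)=(xy)z+[u,v,w]$, where
\begin{equation}\label{Eq:Brackets}
    [u,w]=D(w)u-D(u)w,\qquad [u,v,w]=\xi(v,w)u-\xi(u,v)w.
\end{equation}
Hence $N$ lies in the middle nucleus. Moreover, each of $T_x$, $L_{x,y}$,
$R_{y,z}$ adds to its argument a fixed unit multiple of one of these brackets. So
it has the form $(h,e)\mapsto(h,\Phi(e))$ with $\Phi$ an $R$-linear endomorphism of
$E$. Such a mapping respects \eqref{Eq:Model}, so $Q(\Sigma)$ is an A-loop. On $N$
we have $L_{x,y}=\lambda_{xy}^{-1}\lambda_x\lambda_y$ and
$T_x=\lambda_x^{-1}\rho_x$. Thus $x*a=x+a$, and the system is $\Sigma$ by
\eqref{Eq:Brackets} and Lemma \ref{Lm:Embedding}.

Now let $N$ be arbitrary. By \eqref{S1}, there is a based group $G$ with the given
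$\tau_i$ and $c_{ij}$. (Well-order $I$ and adjoin the generators one at a time.
The conditions say that $a\mapsto\tau_k(a)$, $x_i\mapsto x_ic_{ik}$ for $i<k$
defines an automorphism of the group built before $x_k$.) On the abelian group
$\tilde N=N/N'\oplus Z$ define a system $\tilde\Sigma$ by
\begin{align*}
    \tilde\tau_i(aN',z)&=(\tau_i(a)N',\tau_i(z)),&
    \tilde\xi^k_i(aN',z)&=(N',\xi^k_i(az)),\\
    \tilde c^0_{ij}&=(c_{ij}N',0),& \tilde c^k_{ij}&=(N',c^k_{ij}).
\end{align*}
It inherits \eqref{S1}--\eqref{S4}. Condition \eqref{S5} holds on the submodule
$Z$. It also holds on $\tilde N/Z$, where $\xi^k_i=0$, $\lambda_g=1$ and
$\rho_g=\prod\tau_i^{g_i}$. So $\tilde\Sigma$ is admissible.

By Proposition \ref{Pr:Unique}, we can identify $Q(\tilde\Sigma)/Z$ with $G/N'$.
The fiber product $P\le G\times Q(\tilde\Sigma)$ over this group is a based loop
with kernel $N\times Z$. In its system $\tau_i$ acts coordinatewise, $\xi^k_i$
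sends $(a,z)$ to $(1,\xi^k_i(az))$, and the constants are $(c_{ij},0)$ and
$(1,c^k_{ij})$. The epimorphism $N\times Z\to N$, $(a,z)\mapsto az$, carries this
system to $\Sigma$. Its kernel $K$ is central in $N\times Z$, invariant under all
$\tau_i^{\pm1}$ and annihilated by all $\xi^k_i$. So $K$ is an $R$-submodule, it
is normal in $P$, and we can take $Q(\Sigma)=P/K$.
\end{proof}

The multiplication \eqref{Eq:Model} generalizes the one of \cite{GRV}, where
$\rho_g=1+g$ and $\lambda_g=1-g$ for $g$ in an additive group of commuting
endomorphisms.

\begin{theorem}\label{Th:Main}
Let $N$ be any group.
\begin{enumerate}
\item[(i)] The assignment $\Sigma\mapsto Q(\Sigma)$ is a bijection between
    admissible systems on $N$ and based loops, the latter taken up to
    isomorphisms that fix $N$ pointwise and preserve each $x_i$.
\item[(ii)] The A-loops $Q$ such that $N\unlhd Q$, $N\le\mnuc{Q}$ and $Q/N$ is an
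    abelian group are precisely the loops $Q(\Sigma)/C$, where $\Sigma$ is an
    admissible system on $N$ $($for some $I)$ and $C$ is a central subgroup of
    $Q(\Sigma)$ with $C\cap N=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) combines Propositions \ref{Pr:Necessary}, \ref{Pr:Unique} and
\ref{Pr:Exists}. In (ii), the loops $Q(\Sigma)/C$ clearly have the stated
properties. Conversely, choose $x_i\in Q$ whose cosets generate $Q/N$, and map
$H\to Q/N$ by $\eps_i\mapsto x_iN$. The fiber product of $Q$ and $H$ over $Q/N$ is
based, with basis $(x_i,\eps_i)$, so it is some $Q(\Sigma)$. It projects onto $Q$.
The kernel $C$ lies in $1\times H$, so it is central and meets $N$ trivially.
\end{proof}

\begin{remark}
Not every A-loop is covered. As observed in \cite{JKV}, $Q/\mnuc{Q}$ is
nonassociative when $Q$ is a commutative Moufang loop of class $3$. We do not
treat factors other than abelian groups.
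\end{remark}

\section{Middle nucleus of finite index}\label{Sc:Finite}

\subsection{Abelian middle nucleus}

Let $N$ be abelian, let $I$ be finite, and fix positive integers $n_i$. An
\emph{extension of type $(n_i)$} is an A-loop $Q$ with $N\unlhd Q$,
$N\le\mnuc{Q}$, together with elements $x_i$ such that $Q/N$ is the direct product
of the groups $\langle x_iN\rangle$, of orders $n_i$. Every commutative A-loop in
which $Q/\mnuc{Q}$ is a finite group arises in this way.

Define $s_{i,n}\in R$ by $s_{i,0}=0$ and
$s_{i,n+1}=\tau_is_{i,n}+\lambda_{n\eps_i}$, so that
$x_i^n=(n\eps_i,s_{i,n}e_i)$ in $Q(\Sigma)$. Put $\sigma_i=s_{i,n_i}$.

\begin{theorem}\label{Th:Abelian}
Up to isomorphisms that fix $N$ pointwise and preserve each $x_i$, extensions of
type $(n_i)$ correspond bijectively to pairs $(\Sigma,b)$, where $\Sigma$ is an
admissible system, $b_i\in N$, and
\begin{equation}\label{Eq:Powers}
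    \sigma_i\xi^\alpha_iN=0,\qquad \xi^\alpha_jb_i=\sigma_ic^\alpha_{ij}
    \qquad\text{for all }\alpha,\,i,\,j.
\end{equation}
The loop of $(\Sigma,b)$ is $Q(\Sigma)/C$, where $C$ is generated by the elements
$(n_i\eps_i,\sigma_ie_i-b_i)$. It is commutative if and only if all $\tau_i=1$ and
all $c^0_{ij}=0$. If $\omega_h=\sum q_km_k$, then $(h,v)C$ is in the middle nucleus
if and only if
\begin{equation}\label{Eq:Nucleus}
    \textstyle(\sum_kq_k\xi^k_i)N=0,\qquad \sum_kq_kc^k_{ij}=0
    \qquad\text{for all }i,\,j.
\end{equation}
\end{theorem}
\begin{proof}
By the proof of Theorem \ref{Th:Main}, an extension amounts to a system $\Sigma$
and a central subgroup $C$ that projects isomorphically onto
$\bigoplus\Z n_i\eps_i$. To choose $C$ is to choose central elements
$(n_i\eps_i,u_i)$, and we can write $u_i=\sigma_ie_i-b_i$ with $b_i\in N$.

The brackets \eqref{Eq:Brackets} are $R$-multilinear, and $E$ is spanned by $N$ and
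the $e_j$. The triple bracket is alternating in its outer arguments and has zero
cyclic sum. So $(n_i\eps_i,u_i)$ is central if and only if $[u_i,w]$ and all
$[u_i,e_k,w]$ vanish for $w\in N$ and for $w=e_j$. Their values are
$-\sigma_i\xi^\alpha_iw$ for $w\in N$ and $\sigma_ic^\alpha_{ij}-\xi^\alpha_jb_i$
for $w=e_j$. This gives \eqref{Eq:Powers}. Since $C\cap N=1$, elements commute or
associate modulo $C$ only if they do so in $Q(\Sigma)$. The remaining claims thus
follow upon evaluating $[u,w]$ and $[u,v,w]$ for $u$, $w$ in the same spanning set.
\end{proof}

\begin{proposition}\label{Pr:IsoAbelian}
Let $Q$, $Q^*$ be extensions of type $(n_i)$ with parameters $(\Sigma,b)$,
$(\Sigma^*,b^*)$ and with $N=\mnuc{Q}$, $N^*=\mnuc{Q^*}$. Then $Q\cong Q^*$ if and
only if some isomorphism $N\to N^*$ carries one of the following pairs
$(\Sigma',b')$ to $(\Sigma^*,b^*)$. Choose $(g_i,u_i)\in Q(\Sigma)$ whose images in
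$Q/N$ form a basis with orders $n_i$. Let $e_i'=\lambda_{g_i}^{-1}u_i$, define
$w_i$ by $(n_ig_i,w_i)\in C$, and put
\begin{gather*}
    \tau_i'=1+D(e_i'),\quad \xi'^{\,k}_i=\xi(e_k',e_i'),\quad
    c'^{\,0}_{ij}=[e_i',e_j'],\quad c'^{\,k}_{ij}=[e_i',e_k',e_j'],\\
    b_i'=\sigma_i'e_i'-\lambda_{g_i}^{-n_i}w_i.
\end{gather*}
Here $\sigma_i'\in R$ is the polynomial $\sigma_i$ evaluated at $\tau_i'$,
$\xi'^{\,i}_i$.
\end{proposition}
\begin{proof}
An isomorphism maps $N$ onto $N^*$ and pulls the $x_i^*$ back to some
$x_i'=(g_i,u_i)C$ as above. By Theorem \ref{Th:Abelian}, it suffices to show that
$(\Sigma',b')$ are the parameters of $Q$ with respect to the $x_i'$.

For $h=\sum h_i\eps_i$ put $g=\sum h_ig_i$ and $\kappa_h=\prod\lambda_{g_i}^{h_i}$.
By the uniqueness in Lemma \ref{Lm:Coordinates}, the new mappings are
$\lambda_h'=\kappa_h^{-1}\lambda_g$ and $\rho_h'=\kappa_h^{-1}\rho_g$, and on the
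coset with new label $h$ we have $x*'a=x*\kappa_h(a)$. Now \eqref{Eq:Recursion} and
\eqref{Eq:Brackets} give $\Sigma'$. By \eqref{Eq:Model} and induction, the second
coordinate of $(g_i,u_i)^{n_i}$ is $\lambda_{g_i}^{n_i}\sigma_i'e_i'$. So this power
equals $(n_ig_i,w_i)*'b_i'$, which is the defining property of $b_i'$.
\end{proof}

\subsection{Cyclic factor}

Let $N$ be any group, and let $\tau\in\aut{N}$ commute with a homomorphism
$\xi:N\to Z$. Define endomorphisms $\lambda_j$, $\rho_j$ of $N$ and $s_j$ of $Z$ by
$\lambda_0=\rho_0=1$, $s_0=0$ and
\begin{equation}\label{Eq:Cyclic}
    \lambda_{j+1}=\lambda_j+s_j\xi,\quad \rho_{j+1}=\tau\rho_j+s_j\xi,\quad
    s_{j+1}=\tau s_j+\lambda_j.
\end{equation}
For $t\in N$ and $n\ge1$, call $(\tau,\xi,t)$ an \emph{$n$-triple} if $\tau-\xi$ and
$\lambda_j$, $\rho_j$ for $1\le j\le n$ are bijective on $Z$, and
\[
    \tau(t)=t,\quad \xi(t)=0,\quad s_n\xi=0,\quad
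    \rho_n(a)=t^{-1}\lambda_n(a)t\ \text{ for all }a\in N.
\]

\begin{theorem}\label{Th:Cyclic}
The A-loops $Q$ such that $N\unlhd Q$, $N\le\mnuc{Q}$ and $Q/N$ is cyclic of order
$n$ are, up to isomorphism, precisely the loops defined on
$\{0,\dots,n-1\}\times N$ by
\[
    (i,a)(j,b)=\begin{cases}
        (i+j,\ \rho_j(a)\lambda_i(b)),&\text{if }i+j<n,\\
        (i+j-n,\ t\lambda_n^{-1}(\rho_j(a)\lambda_i(b))),&\text{otherwise},
    \end{cases}
\]
where $(\tau,\xi,t)$ is an $n$-triple. The middle nucleus is
$\{(j,b);\;s_j\xi=0\}$.

Two such loops with middle nucleus $N$ are isomorphic if and only if their triples
are related by a composition of automorphisms of $N$ and of the operations
\begin{enumerate}
\item[(a)] $(\tau,\xi,t)\mapsto(\lambda_k^{-1}\rho_k,\ \lambda_k^{-2}s_k^2\xi,\
    t^k)$, where $\gcd(k,n)=1$,
\item[(b)] $(\tau,\xi,t)\mapsto(a\mapsto c^{-1}\tau(a)c,\ \xi,\
    t\lambda_n^{-1}(c_n))$, where $c\in N$, $c_0=1$ and
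    $c_{j+1}=\tau(c_j)\lambda_j(c)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem \ref{Th:Main} with a single generator $x$. The constants are trivial,
and \eqref{S1}--\eqref{S4} reduce to $\tau\xi=\xi\tau$. By \eqref{Eq:Rho}, the
mappings $\lambda_j$ and $\rho_j=\rho_{x^j}$ satisfy \eqref{Eq:Cyclic} for all
$j\in\Z$, and $\xi_{i,j}=s_is_j\xi$. With $(i,a)=x^i*a$, the product in $Q(\Sigma)$
is $(i,a)(j,b)=(i+j,\rho_j(a)\lambda_i(b))$, and therefore
\[
    [(i,a),(j,b),(k,c)]=s_js_k\xi(a)-s_is_j\xi(c).
\]
As $s_0=0$ and $s_1=1$, this identifies the middle nucleus. It also shows that
$z=(n,t^{-1})$ lies in all three nuclei if and only if $\xi(t)=0$ and $s_n\xi=0$.
Such $z$ is central if and only if $T_z$ fixes $x$ and $N$, that is, $\tau(t)=t$ and
$\rho_n(a)=t^{-1}\lambda_n(a)t$. When $s_n\xi=0$, \eqref{Eq:Recursion} gives
$\lambda_{j+n}=\lambda_j\lambda_n$ and $\rho_{j+n}=\rho_j\rho_n$ on $Z$, so
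\eqref{S5} needs checking only for $1\le j\le n$. Since
$z(i,a)=(n+i,t^{-1}\lambda_n(a))$, the loop $Q(\Sigma)/\langle z\rangle$ has the
stated product.

In this factor $\tau=T_x|_N$, $1+\xi=L_{x,x}^{-1}|_N$ and $t=x^n$. An isomorphism
preserves the middle nucleus, and every other generator modulo $N$ has the form
$x^kc$. Replacing $x$ by $x^k$ gives (a), because
$\lambda_{2k}=\lambda_k^2+s_k^2\xi$. Replacing $x$ by $xc=(1,c)$ gives (b), by
\eqref{Eq:Sides} and $(1,c)^j=(j,c_j)$.
\end{proof}

\begin{example}
For $n=2$ the conditions read: $\tau\xi=\xi\tau=-\xi$, $1+\xi$ is bijective,
$\tau(t)=t$, $\xi(t)=0$ and $\tau^2(a)=t^{-1}at$. Let $N$ be abelian, $\tau=1$ and
$g=(1+\xi)^{-1}$. Then $g$ fixes $t$ and all squares, and $(1,a)(1,b)=(0,g(ab)t)$.
This is the characterization of \cite{JKV}.
\end{example}

\section{A-loops of orders $p^3$ and $pq$}\label{Sc:Small}

We use three known facts: finite A-loops of odd order are solvable
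\cite[Theorem 6.6]{KKPV}, A-loops of order a power of $2$ are solvable \cite{GKN},
and A-loops of order $p$ or $p^2$ are groups \cite{Cs,KKPV}. In an A-loop, a
characteristic subloop of a normal subloop is normal. Hence a minimal normal
subloop of a finite solvable A-loop is an elementary abelian group.

\begin{lemma}\label{Lm:Minimal}
Let $Q$ be a finite A-loop with a minimal normal subloop $K$ that is an elementary
abelian $p$-group. If $Q/K$ is a cyclic group or an abelian $p$-group, then
$K\le\mnuc{Q}$.
\end{lemma}
\begin{proof}
Let $G=\mlt{Q}$, and let $W$ be the kernel of its action on $Q/K$. Then
$G/W\cong Q/K$ and $W=\{L_a\psi;\;a\in K,\,\psi\in\inn{Q}\}$, so $W$ acts on $K$ by
affine mappings. Let $P\unlhd W$ consist of the elements acting on $K$ as
translations. By the minimality of $K$, the group $W/P\cong\inn{Q}|_K$ is
irreducible, so it has no nontrivial normal $p$-subgroup.

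The subgroup $P_0=P\cap\inn{Q}$ has index $|K|$ in $P$ and consists of automorphisms
identical on $K$. An element of $P_0$ that fixes $x$ fixes $xK$ pointwise. So $P_0$
induces a semiregular group on every coset of $K$, and it is a $p$-group. Thus $P$
is the largest normal $p$-subgroup of $W$, and $P\unlhd G$.

Let $a$, $b\in K$. The mapping $L_x^{-1}R_bL_x\in P$ sends $1$ to $b$, so it sends
$a$ to $ab$. This means that $(xa)b=x(ab)$. Hence $L_{x,a}\in P$ and
$L_{xa}P=L_xP$. Dually, $R_{ax}P=R_xP$. For $\psi\in\inn{Q}$ we have
$\psi L_x\psi^{-1}=L_{\psi(x)}$ and $\psi R_x\psi^{-1}=R_{\psi(x)}$, so $W/P$ is
central in $G/P$.

If $G/W$ is cyclic, then $G/P$ is abelian. If $G/W$ is an abelian $p$-group, then
$(G/P)'$ is a $p$-subgroup of the abelian group $W/P$, so $G/P$ is again abelian.
Therefore $L_x^{-1}R_y^{-1}L_xR_y$ lies in $P$. It fixes $1$, so it fixes every
$a\in K$, that is, $x(ay)=(xa)y$.
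\end{proof}

Suppose now that $N=F$ is a finite field of characteristic $p$, and that
$(\tau,\xi,t)$ is an $n$-triple with $\tau$, $\xi\in F$. By \eqref{Eq:Cyclic},
\begin{equation}\label{Eq:Matrix}
    M=\begin{pmatrix}1&\xi\\1&\tau\end{pmatrix}\quad\text{satisfies}\quad
    M^j=\begin{pmatrix}\lambda_j&\xi s_j\\ s_j&\rho_j\end{pmatrix}.
\end{equation}
We have $\lambda_j=s_{j+1}-\tau s_j$ and
$\rho_j=\lambda_j+(\tau-1)s_j=\delta^j\lambda_{-j}$, where $\delta=\det M=\tau-\xi$.
If $M$ has eigenvalues $\mu_1\ne\mu_2$, then $s_j=(\mu_1^j-\mu_2^j)/(\mu_1-\mu_2)$.
If it has a double eigenvalue $\mu$, then $s_j=j\mu^{j-1}$. The conditions
$s_n\xi=0$ and $\rho_n=\lambda_n$ say that $s_n=0$ or $(\tau,\xi)=(1,0)$.

\subsection{A-loops of order $p^3$}

\begin{lemma}\label{Lm:Field}
In this situation, let $n>1$ be a power of $p$. Then the possible pairs $(\tau,\xi)$
are exactly
\begin{equation}\label{Eq:Theta}
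    \tau=\frac{1-\theta}{1+\theta},\qquad \xi=-\frac{\theta^2}{(1+\theta)^2},
\end{equation}
where $\theta=0$ or $\theta\in F\setminus\F_p$. The pair determines $\theta$, and
operation \textup{(a)} replaces $\theta$ by $k\theta$.
\end{lemma}
\begin{proof}
Distinct eigenvalues have distinct $n$th powers, so $M$ has a double eigenvalue
$\mu\ne0$. It lies in $F$, since $F$ is perfect. Then $\tau=2\mu-1$ and
$\xi=-(\mu-1)^2$, which is \eqref{Eq:Theta} with $\theta=\mu^{-1}-1$. For any such
pair, $s_n=0$, $\lambda_j=\mu^j(1+j\theta)$ and $\rho_j=\mu^j(1-j\theta)$. All
claims follow from these formulas.
\end{proof}

\begin{proposition}\label{Pr:IndexP}
A nonassociative A-loop $Q$ of order $p^3$ has middle nucleus of index $p$.
\end{proposition}
\begin{proof}
Let $N$ be a minimal normal subloop. Then $Q/N$ is an abelian group, and
$N\le\mnuc{Q}$ by Lemma \ref{Lm:Minimal}. We are done unless $|N|=p$. In that case
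apply Theorem \ref{Th:Abelian} with $I=\{1,2\}$, allowing $n_2=1$. Lemma
\ref{Lm:Field} for the subloop $\langle x_i\rangle N$ (or \eqref{Eq:Powers}, if
$n_i=1$) gives $\tau_i=1$ and $\xi^i_i=0$. Then $(\xi^1_2)^2=\xi^1_1\xi^2_2=0$, so
all $\xi^\alpha_i$ vanish on $N$. Modulo the ideal they generate,
$\omega_h\equiv h_1m_1+h_2m_2$. Thus \eqref{Eq:Nucleus} is the single linear
equation $h_1c^1_{12}+h_2c^2_{12}=0$ over $\F_p$, and $[Q:\mnuc{Q}]\le p$.
\end{proof}

\begin{theorem}\label{Th:p3}
The nonassociative A-loops of order $p^3$ are the loops of Theorem
$\ref{Th:Cyclic}$ with $n=p$ and one of the following sets of parameters.
\begin{enumerate}
\item[(i)] $N=\F_{p^2}$, $t=0$, and $\tau$, $\xi$ are given by \eqref{Eq:Theta} with
    $\theta\notin\F_p$.
\item[(ii)] $N$ is $\Z_p\times\Z_p$ or $\Z_{p^2}$, $\xi\ne0=\xi^2$, $\tau=1+d\xi$
    with $d\in\F_p$, and $\xi(t)=0$.
\end{enumerate}
Up to isomorphism, there are $(3p+11)/2$ such loops if $p$ is odd, and $7$ if $p=2$.
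\end{theorem}
\begin{proof}
By Proposition \ref{Pr:IndexP}, we must classify $p$-triples with $\xi\ne0$ on
groups $N$ of order $p^2$.

Suppose that no subgroup of order $p$ is invariant under $\tau$ and $\xi$. Then
$\tau$, $\xi$ generate a field $\F_{p^2}$, over which $N$ has dimension one. Lemma
\ref{Lm:Field} gives (i), where $t=0$ because $\xi$ is invertible. An automorphism
of $N$ that relates two such pairs induces an automorphism of the field. So the
isomorphism types correspond to the orbits of the Frobenius automorphism on the $p$
lines $\F_p\theta\ne\F_p$. It fixes exactly one of these lines if $p$ is odd, and
none if $p=2$. We obtain $(p+1)/2$ loops and one loop, respectively.

Otherwise let $K$ be an invariant subgroup of order $p$. By Lemma \ref{Lm:Field},
both $\tau-1$ and $\xi$ vanish on $K$ and on $N/K$. They thus lie in
$\mathrm{Hom}(N/K,K)\cong\F_p$, which gives (ii). Conversely, in (ii) we have
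$p\xi=0$ and
\[
    \lambda_j=1+\tbinom j2\xi,\qquad s_j=j+\bigl(\tbinom j2d+\tbinom j3\bigr)\xi,
    \qquad\rho_j=\lambda_j+jd\xi,
\]
so we do get a $p$-triple. Operation (a) sends $(\xi,d,t)$ to $(k^2\xi,d/k,kt)$.
Operation (b) keeps $\xi$, $d$ and adds an arbitrary element of $s_pN\le\ker\xi$
to $t$.

We first count the orbits of pairs $(\xi,d)$. On $\Z_p\times\Z_p$ all $\xi$ are
conjugate, and there are two orbits, with $d=0$ and $d=1$. On $\Z_{p^2}$ we have
$\xi=pe$ with $e\in\F_p^*$. There are $p-1$ orbits with $d=1$, and one orbit with
$d=0$ for each square class of $e$. The total is $p+3$ for odd $p$, and $4$ for
$p=2$.

If $s_p\ne0$, we can make $t=0$, so the orbit yields one loop. The equation $s_p=0$
holds on exactly two orbits:
\begin{enumerate}
\item[$\bullet$] for $p>3$, where $s_p=p$, on both orbits with $N=\Z_p\times\Z_p$;
\item[$\bullet$] for $p=3$, where $s_3=3+\xi$, on both orbits with $N=\Z_9$, $\xi=-3$;
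\item[$\bullet$] for $p=2$, where $s_2=2+d\xi$, when $(N,d)$ is
    $(\Z_2\times\Z_2,0)$ or $(\Z_4,1)$.
\end{enumerate}
On these orbits all operations preserve the condition $t=0$, and the scalar
automorphisms of $N$ permute the nonzero values of $t$ transitively. So each of them
yields two loops. Altogether (ii) contributes $p+5$ loops for odd $p$, and $6$ for
$p=2$.
\end{proof}

The loops (i) are those of \cite{JKV2}, and they were counted in \cite{GRV}. Taking
$\tau=1$ leaves four nonassociative commutative loops for each $p$, in agreement
with \cite{BGV}.

\subsection{A-loops of order $pq$}

The case $q=2$ is settled in \cite{KKPV}.

\begin{theorem}\label{Th:pq}
Let $p>q$ be odd primes. Up to isomorphism, the number of nonassociative A-loops of
order $pq$ is $(p-q)/2$ if $q$ divides $p-1$, it is $(p-q+2)/2$ if $q$ divides
$p+1$, and it is $0$ otherwise. They are the loops of Theorem $\ref{Th:Cyclic}$ with
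$N=\F_p$, $n=q$, $t=0$ and
\[
    \tau=\frac{w}{1-w},\qquad \xi=\tau-\frac{(1+\tau)^2}{\gamma+\gamma^{-1}+2}\ne0,
\]
where $\gamma\in\F_{p^2}$ is a fixed element of multiplicative order $q$, and
$w\in\F_p$ differs from all
\[
    w_j=\frac{\gamma^{j+1}-1}{(\gamma+1)(\gamma^j-1)},\qquad 0<j<q.
\]
The parameters $w$, $w'$ give isomorphic loops if and only if $w'\in\{w,1-w\}$.
\end{theorem}
\begin{proof}
Let $Q$ be nonassociative of order $pq$. A minimal normal subloop $N$ has order $r$
and index $n$, where $\{r,n\}=\{p,q\}$. By Lemma \ref{Lm:Minimal}, $N=\mnuc{Q}$. So
$Q$ comes from an $n$-triple on $\F_r$ with $\xi\ne0$, whence $t=0$ and $s_n=0$. As
$n\ne r$, the last condition says that the ratio of the eigenvalues of $M$ has order
$n$. The eigenvalues lie in $\F_{r^2}$, so $n$ divides one of the even numbers
$r\pm1$. Hence $n=q$, $r=p$, and $q$ divides $p^2-1$.

By \eqref{Eq:Matrix}, operation (a) replaces $M$ by a matrix with the trace and
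determinant of $\lambda_k^{-1}M^k$. It thus raises the ratio of the eigenvalues to
the $k$th power. Operation (b) and $\aut{N}$ do not change the triple. We can
therefore normalize the ratio to $\gamma^{\pm1}$. The only remaining operation is
then $k\equiv-1\pmod q$, which inverts $\tau$.

The ratio is $\gamma^{\pm1}$ if and only if
$(1+\tau)^2=(\gamma+\gamma^{-1}+2)\delta\ne0$. Here $\gamma+\gamma^{-1}+2\in\F_p^*$,
because $\gamma^p=\gamma^{\pm1}$ and $\gamma\ne-1$. This gives the formula for $\xi$
and allows us to put $w=\tau/(1+\tau)\ne1$. Inverting $\tau$ replaces $w$ by $1-w$.

It remains to impose $\lambda_j\ne0$ for all $j$, which also ensures $\rho_j\ne0$.
The eigenvalues are $\mu=(1+\tau)/(1+\gamma)$ and $\gamma\mu$. So
$\lambda_q=\mu^q\ne0$, and for $0<j<q$ the element $\lambda_j=s_{j+1}-\tau s_j$
vanishes if and only if $w=w_j$. The $w_j$ are distinct, being the images of the
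$\gamma^j$ under a fractional linear transformation. They lie in $\F_p$, since they
are unchanged by $\gamma\mapsto\gamma^{-1}$. As $w_1=1$, there are $p-q+1$ possible
values of $w$.

The involution $w\mapsto1-w$ permutes these values, as $w_{q-j}=1-w_j$. Their number
is odd, so they include its only fixed point $1/2$ and form $(p-q+2)/2$ orbits.
Finally, $\xi=0$ if and only if $\tau=\gamma^{\pm1}$. This removes one orbit when
$q$ divides $p-1$, and none when $q$ divides $p+1$.
\end{proof}

Only $w=1/2$ gives a commutative loop, the one constructed by Dr\'apal \cite{Dr}.
When $q$ divides $p^2-1$ and groups are included, there are $(p-q+4)/2$ A-loops of
order $pq$. This equals the number of right Bol loops of that order \cite{KNV}.

\end{document}
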